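\documentclass{amsart}
\usepackage{amssymb}
\usepackage{slashed}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\subsection}[1]{\medskip\noindent\refstepcounter{subsection}{\bf (\thesubsection) #1.}}
\renewcommand{\thesubsection}{\arabic{section}\alph{subsection}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\frakP}{\mathfrak{P}}
\newcommand{\dq}{\slashed{\partial}_q}
\newcommand{\nablaq}{\slashed{\nabla}_q}

\begin{document}

\title{$P$-curvature from a degree count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seidel has shown that, in a TQFT framework built from symmetric products of the cylinder, the $p$-curvature of the quantum connection is a quantum Steenrod operation. We give a short self-contained proof. It consists of a winding number computation, followed by an induction on the number of marked points.
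\end{abstract}

\maketitle

\section{Introduction}
In characteristic $p$, the $p$-th power of a connection $\partial_q + A(q)$ is linear over functions of $q$, and is called its $p$-curvature \cite[Section 5]{katz70}. For the quantum connection, a conjecture of Etingof and J.~H.~Lee predicts that this endomorphism is a quantum Steenrod operation. Lee established the case of the Springer resolution \cite{lee25}. For monotone symplectic manifolds, Chen showed that the two sides differ by a nilpotent operator \cite{chen24}, and Pomerleano and Seidel showed that they are equal \cite[Proposition 1.7]{pomerleano-seidel26}. The Calabi-Yau case is known for threefolds \cite{bai-lee-pomerleano26}, and in all dimensions for large $p$ under hypotheses on the Fukaya category \cite{rezchikov26}.

Seidel \cite{seidel26} has isolated a version of the statement which needs no target manifold. From equivariant chains on spaces of cylinders with unordered marked points, he builds a dg algebra $W^{h\Pi}$ of differential operators. It contains a connection $\nablaq$ and a Steenrod element $r_q$, and his main result \cite[Theorem 5.5]{seidel26} is that
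\begin{equation} \label{eq:main}
[\nablaq^p] = [r_q] \in H^0(W_p^{h\Pi}).
\end{equation}
This note gives a simpler proof of \eqref{eq:main}, in the same complex and for all the choices allowed there (Theorem \ref{th:main}).

The idea is to sort the terms of $\nablaq^p - r_q$ by the number $m$ of marked points. There is no term with $m = 0$. For $m>0$, the term is an equivariant chain of cohomological degree $2p-2m$, on a space which looks like a circle rotating with speed $m$.
\begin{itemize} \itemsep.5em
\item For $m<p$, the degree is positive. The speed is invertible mod $p$, and there is no equivariant cohomology in positive degrees.
\item For $m = p$, the degree is zero. Classes in that degree are detected non-equivariantly, where $\nablaq^p$ and $r_q$ both give the class of a point.
\item For $m>p$, the degree is at most $-2$. There is no cohomology in those degrees, because a circle is one-dimensional.
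\end{itemize}
Hence one can remove the terms one after the other, by subtracting coboundaries.

Here is how this compares with the original argument. Seidel first moves $\nablaq^p$ into the subalgebra of differential operators of order zero. For that, he proves that $\nablaq$ commutes with the equivariant parameter up to a suitable homotopy; expands the commutator of $\nablaq^p$ with $q$, so as to find a primitive of order $\leq p-2$; and then lowers the order inductively \cite[Lemmas 5.2--5.4]{seidel26}. Only then does he compare the outcome with $r_q$, by a $q$-filtration argument \cite[Lemma 4.7]{seidel26}. Our observation is that a filtration argument works directly for operators of any order, if one filters by $m$. The three preparatory steps then disappear, and no commutator with $\nablaq^p$ has to be computed.

The topological input is also smaller. In \cite{seidel26}, it is obtained from equivariant cohomology for the topological group $S^1$ and its relative version, by means of Poincar\'e duality, a Yoneda argument, homotopy commutativity of products, and a comparison with a discrete subgroup $\Pi$. We work with $\Pi$ alone, and read off what is needed from one differential in a two-row spectral sequence (Lemma \ref{th:circle}).

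The framework and its notation are Seidel's. So are the obstruction theory construction of the elements involved, which we include for completeness, and the idea of recognizing a class by its non-equivariant leading term. Lemma \ref{th:circle} is an instance of the classical transgression of an Euler class; its consequences correspond to \cite[Lemmas 4.2 and 5.1(ii)]{seidel26}. Degree considerations for the difference between $p$-curvature and Steenrod operation appear, in a geometric setting, in \cite[Section 4a]{pomerleano-seidel26}. On the algebraic side, Chen \cite{chen26b} shows that the $p$-curvature of the categorical $t$-connection comes from the Kontsevich-Soibelman operad and, building on \cite{chen26a}, identifies it with a multiple of an equivariant cap product. That concerns different parameter spaces, and is not used here.

Our subject is the abstract theorem and its immediate consequence for modules (Corollary \ref{th:module}). We do not revisit the translation of that consequence into $\bZ/p$-equivariant language \cite[Section 6]{seidel26}, nor the question of whether Floer theory fits into the framework.

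\section{Equivariant cohomology}
Fix a prime $p$ (it is odd in \cite{seidel26}, but we will not need that). All chains and cochains have coefficients in $\bF = \bF_p$. We write $S^1 = \bR/\bZ$, and regard $\Pi = \bZ[1/p]/\bZ \subset S^1$ as a discrete group.

\subsection{Chain level conventions}
For a complex $V$ with an action of $\Pi$, let $H^*_\Pi(V)$ be the cohomology of
\begin{equation} \label{eq:bar}
V^{h\Pi} = \prod_{k \geq 0} \mathit{Map}(\Pi^k,V)[-k], \qquad
(d\phi)^k = (-1)^k d \circ \phi^k + b\phi^{k-1},
\end{equation}
where $b$ is the usual coboundary of inhomogeneous group cochains. In particular,
\begin{equation} \label{eq:low-components}
\begin{aligned}
(d\phi)^1(g) & = -d(\phi^1(g)) + g \cdot \phi^0 - \phi^0, \\
(d\phi)^2(g,h) & = d(\phi^2(g,h)) + g \cdot \phi^1(h) - \phi^1(g+h) + \phi^1(g).
\end{aligned}
\end{equation}
An equivariant pairing of complexes induces a cup product
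\begin{equation} \label{eq:cup}
\begin{aligned}
& (\phi\psi)^k(g_1,\dots,g_k) \\ & \quad = \sum_j (-1)^{(|\phi|-j)(k-j)}\, \phi^j(g_1,\dots,g_j)\,
\big((g_1+\cdots+g_j) \cdot \psi^{k-j}(g_{j+1},\dots,g_k)\big).
\end{aligned}
\end{equation}
With this, $V \mapsto V^{h\Pi}$ takes equivariant dg algebras and modules to dg algebras and modules. We write the forgetful map as
\begin{equation}
V^{h\Pi} \longrightarrow V, \qquad \phi \longmapsto \bar\phi = \phi^0.
\end{equation}
It is a surjective chain map, and respects products.

Let $\tilde{g} \in [0,1)$ be the lift of $g \in \Pi$. The integer-valued cocycle
\begin{equation}
\tau(g,h) = \tilde{g} + \tilde{h} - \widetilde{g+h}
\end{equation}
describes the extension $0 \rightarrow \bZ \rightarrow \bZ[1/p] \rightarrow \Pi \rightarrow 0$. Its class mod $p$, denoted by $t$, is therefore (up to sign) the Euler class of the circle fibration $B\bZ[1/p] \rightarrow B\Pi$. The total space is a telescope of degree $p$ maps between circles, so it has the mod $p$ cohomology of a point. The Gysin sequence then gives the familiar answer
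\begin{equation} \label{eq:coefficients}
H^*_\Pi(\bF) = \bF[t], \qquad |t| = 2.
\end{equation}

\subsection{Rotating a circle}
Let $X$ be a space with a continuous $S^1$-action, and with a homotopy equivalence $\sigma: X \rightarrow S^1$ such that, for some integer $m$,
\begin{equation} \label{eq:speed}
\sigma(g \cdot x) = mg + \sigma(x).
\end{equation}
Take the singular chains $V = C_{-*}(X)$, placed in degrees $\leq 0$. Then $H^*(V)$ has a basis consisting of $[\mathit{point}]$ in degree $0$, and of a class $[S^1]$ in degree $-1$ which $\sigma$ takes to the positive generator.

\begin{lemma} \label{th:circle}
(i) The forgetful map $H^j_\Pi(V) \rightarrow H^j(V)$ is an isomorphism for $j \leq -1$. In particular, $H^j_\Pi(V) = 0$ for $j \leq -2$.

(ii) If $p$ divides $m$, that map is also an isomorphism for $j = 0$.

(iii) If $p$ does not divide $m$, then $H^j_\Pi(V) = 0$ for $j \geq 0$.

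(iv) Let $\phi \in V^{h\Pi}$ be a cochain of degree $0$, with $(d\phi)^1 = 0$ and $[\bar\phi] = c\,[\mathit{point}]$. Then $(d\phi)^2$ takes values in $1$-cycles, and represents $cm\,t\,[S^1] \in H^2(\Pi;H_1(X))$.
\end{lemma}

\begin{proof}
Filter \eqref{eq:bar} by $k$. The filtration is complete and exhaustive, and the page $E_1^{k,*} = \mathit{Map}(\Pi^k,H^*(V))$ has only two rows, so the spectral sequence converges \cite[Theorem 5.5.10]{weibel}. Rotations act trivially on homology, hence
\[
E_2 = \bF[t]\,[\mathit{point}] \oplus \bF[t]\,[S^1].
\]
Only $d_2$ can be nonzero. It is $t$-linear, since left multiplication by $\tau$ is a chain map, and it kills $[S^1]$. We claim that
\begin{equation} \label{eq:transgression}
d_2[\mathit{point}] = m\,t\,[S^1].
\end{equation}
Take $\phi^0$ to be a point $x \in X$; take $\phi^1(g)$ to be the path $u \mapsto (u\tilde{g}) \cdot x$, $u \in [0,1]$; and set the other components to zero. By \eqref{eq:low-components}, $(d\phi)^1 = 0$, and $(d\phi)^2(g,h)$ is a cycle made out of three paths. By \eqref{eq:speed}, its image under $\sigma$ has winding number $m(\tilde{h} - \widetilde{g+h} + \tilde{g}) = m\tau(g,h)$. This proves \eqref{eq:transgression}.

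Part (iv) is \eqref{eq:transgression} with the definition of $d_2$ spelled out. If $p$ divides $m$, all of $E_2$ survives. Otherwise only $\bF\,[S^1]$ does, which gives (iii). Finally, in total degrees $\leq 0$ the $E_2$ page consists just of the column $k = 0$, and the edge homomorphism to that column is the forgetful map. This gives (i) and (ii).
\end{proof}

\section{The TQFT framework}
This section recalls the objects that appear in \eqref{eq:main}, following \cite[Sections 4 and 5]{seidel26}, and checks that they exist.

\subsection{Parameter spaces}
For $m>0$, let $\frakP_m = \mathit{Sym}_m(\bR \times S^1)/\bR$ be the space of $m$ unordered, not necessarily distinct, points on the cylinder, up to translation. It is the interior of a compact manifold with corners $\bar\frakP_m$, whose points are broken cylinders: sequences of elements of $\frakP_{m_1},\dots,\frakP_{m_l}$, with $m_i>0$ and $m_1 + \cdots + m_l = m$. Let $\bar\frakP_0$ be a point (the empty sequence). Concatenation makes the disjoint union of the $\bar\frakP_m$ into a topological monoid, on which $S^1$ acts by rotating all cylinders at once. Therefore,
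\begin{equation}
P = \bigoplus_{m \geq 0} P_m, \qquad P_m = C_{-*}(\bar\frakP_m),
\end{equation}
is a dg algebra with an action of $\Pi$, and $\bigoplus_m P_m^{h\Pi}$ is again a dg algebra.

Adding up the angular coordinates of the marked points defines maps $\sigma: \bar\frakP_m \rightarrow S^1$, which satisfy \eqref{eq:speed}. For $m>0$ they are homotopy equivalences. Indeed, $\bar\frakP_m$ is homotopy equivalent to its interior; the interior deformation retracts onto $\mathit{Sym}_m(S^1)$; and by a theorem of Morton \cite{morton67}, the sum map $\mathit{Sym}_m(S^1) \rightarrow S^1$ is a bundle of $(m-1)$-dimensional discs. Thus, Lemma \ref{th:circle} applies to $V = P_m$ for all $m>0$.

Write $\iota \in H^0(P_1)$ for the class of a point, and $\lambda \in H^{-1}(P_1)$ for the fundamental class of $\bar\frakP_1 = S^1$. Since $\sigma$ is additive under concatenation,
\begin{equation} \label{eq:commute}
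\iota\lambda = \lambda\iota \in H^{-1}(P_2).
\end{equation}

\begin{lemma} \label{th:primitive}
Let $t_0 \in P_0^{h\Pi}$ and $\delta_1 \in P_1^{h\Pi}$ be cocycles, of degrees $2$ and $-1$, with $[t_0] = t$ and $[\bar\delta_1] = \lambda$. Then each of the two equations
\[
da = t_0\delta_1, \qquad da = \delta_1 t_0
\]
has a solution $a \in P_1^{h\Pi}$ of degree $0$, and every such solution satisfies $[\bar{a}] = \iota$.
\end{lemma}

\begin{proof}
Solutions exist by Lemma \ref{th:circle}(iii). For degree reasons, the components $t_0^0$ and $t_0^1$ vanish. By \eqref{eq:cup}, the same holds for both right hand sides, and their next components are $t_0^2(g,h)\,\big((g+h) \cdot \bar\delta_1\big)$ and $t_0^2(g,h)\,\bar\delta_1$. Each of these represents $t\lambda \in H^2(\Pi;H_1(S^1))$. Now apply Lemma \ref{th:circle}(iv) with $m = 1$.
\end{proof}

\subsection{The deformed complex}
In the Weyl algebra over $\bF$, with generators $q,\dq$ and relation $\dq q - q\dq = 1$, the element $\dq^p$ is central. Let $D$ be the quotient obtained by setting it to zero. This has a basis $q^a\dq^k$, with $a \geq 0$ and $0 \leq k < p$. It is a graded algebra, with $D_n$ spanned by the monomials such that $a-k = n$. Note that
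\begin{equation} \label{eq:truncation}
D_{-p} = 0.
\end{equation}
Define a bigraded algebra $W^{h\Pi}$ by
\begin{equation} \label{eq:w}
W_i^{h\Pi,j} = \prod_{m \geq 0} P_m^{h\Pi,\,j+2i-2m} \otimes D_{m-i},
\end{equation}
where superscripts denote cohomological degree, and the two tensor factors are multiplied separately. The differential $d$ acts on the first factor. We call the $m$-th component of $x \in W_i^{h\Pi,j}$ its $m$-point term, and write it as $x_{(m)}$. The elements not involving $\dq$ form a subalgebra $Q^{h\Pi}$. Applying the forgetful map to the first tensor factor gives a homomorphism $x \mapsto \bar{x}$, to the algebra defined as in \eqref{eq:w} with $P_m$ instead of $P_m^{h\Pi}$.

The theory depends on a choice of four series. The first one is
\begin{equation} \label{eq:deltaq}
\delta_q = \delta_1 q + \delta_2 q^2 + \cdots \in Q_0^{h\Pi,1}, \qquad
d\delta_q + \delta_q^2 = 0, \quad [\bar\delta_1] = \lambda.
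\end{equation}
It makes $W^{h\Pi}$ into a dg algebra, with differential
\begin{equation} \label{eq:dq}
d_q x = dx + \delta_q x - (-1)^{|x|} x\delta_q.
\end{equation}
Cohomology of $W_i^{h\Pi}$ is always taken with respect to $d_q$. Because $\delta_q$ has no $0$-point term, $d_q - d$ increases the number of marked points. Therefore:
\begin{equation} \label{eq:leading}
\text{if $d_q x = 0$, and $x_{(n)} = 0$ for all $n<m$, then $dx_{(m)} = 0$.}
\end{equation}
Writing $\partial_q$ for termwise differentiation of a series, one also has
\begin{equation} \label{eq:dq-of-dq}
d_q(\dq) = \delta_q\dq - \dq\delta_q = -\partial_q\delta_q.
\end{equation}
The other three series are the equivariant parameter, the order zero part of the connection, and the Steenrod element:
\begin{align}
\label{eq:tq}
t_q & = t_0 + t_1 q + \cdots \in Q_0^{h\Pi,2}, && d_q t_q = 0, \quad \bar{t}_q = 0, \quad [t_0] = t; \\
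\label{eq:alphaq}
\alpha_q & = \alpha_1 + \alpha_2 q + \cdots \in Q_1^{h\Pi,0}, && d_q\alpha_q = t_q(\partial_q\delta_q); \\
\label{eq:rq}
r_q & = r_p + r_{p+1} q + \cdots \in Q_p^{h\Pi,0}, && d_q r_q = 0, \quad [\bar{r}_p] = \iota^p.
\end{align}
In each case, the coefficient with index $m$ lies in $P_m^{h\Pi}$. In \cite{seidel26}, the classes $[\delta_1]$ and $[r_p]$ are specified as the unique equivariant lifts of $\lambda$ and $\iota^p$. By Lemma \ref{th:circle}(i) and (ii), that is the same as our normalization.

\begin{lemma} \label{th:existence}
Series satisfying \eqref{eq:deltaq} and \eqref{eq:tq}--\eqref{eq:rq} exist.
\end{lemma}

\begin{proof}
We build each series one coefficient at a time. Suppose that the coefficients with index $<m$ solve the relevant equation in all terms with fewer than $m$ points, and provisionally set the others to zero. The error $z$ in the equation satisfies $d_q z = 0$. (For \eqref{eq:deltaq} this is the Bianchi identity, with $d_q$ formed from the provisional $\delta_q$; for \eqref{eq:alphaq} it uses \eqref{eq:dq-of-dq}.) By \eqref{eq:leading}, $z_{(m)}$ determines an obstruction class in $H^*_\Pi(P_m)$. If that vanishes, we can choose the next coefficient.

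For $\delta_q$, Lemma \ref{th:circle}(i) provides $\delta_1$. It also shows that the obstructions for $m \geq 2$, which have degree $2-2m$, vanish.

For $t_q$, start with $t_0 = \tau$. The next equation is $dt_1 = t_0\delta_1 - \delta_1 t_0$, and Lemma \ref{th:primitive} gives a solution such that $\bar{t}_1$ is exact. For $m \geq 2$, the obstruction has degree $3-2m \leq -1$, and $\bar{z} = 0$ by induction, so Lemma \ref{th:circle}(i) gives a solution $t_m$. Then $\bar{t}_m$ is a cocycle of degree $2-2m \leq -2$, hence again exact. Since the forgetful map is onto, at each step we can subtract a coboundary from $t_m$ to get $\bar{t}_m = 0$.

For $\alpha_q$ and $r_q$, set $i = 1$ and $i = p$, respectively. Lemma \ref{th:primitive} provides $\alpha_1$, and Lemma \ref{th:circle}(ii) provides $r_p$; in both cases, the underlying non-equivariant class is $\iota^i$. The obstruction for $m = i+1$ has degree $-1$. Since $\bar{t}_q = 0$, its image under the forgetful map is $\lambda\iota^i - \iota^i\lambda$, which is zero by \eqref{eq:commute}. The later obstructions have degree $\leq -3$. All of them vanish by Lemma \ref{th:circle}(i).
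\end{proof}

\section{The connection}
From now on $\delta_q$, $t_q$, $\alpha_q$ and $r_q$ are arbitrary series satisfying \eqref{eq:deltaq} and \eqref{eq:tq}--\eqref{eq:rq}. The way in which they were constructed plays no role.

\subsection{The $p$-curvature}
The connection is
\begin{equation}
\nablaq = t_q\dq + \alpha_q \in W_1^{h\Pi,0}.
\end{equation}
It is a $d_q$-cocycle, by \eqref{eq:dq-of-dq}--\eqref{eq:alphaq}. Hence, so is $\nablaq^p \in W_p^{h\Pi,0}$. In that bidegree, there is a simple test for exactness.

\begin{lemma} \label{th:test}
Let $x \in W_p^{h\Pi,0}$ be a $d_q$-cocycle, such that $\bar{x}_{(p)}$ represents zero in $H^0(P_p) \otimes D_0$. Then $x$ is $d_q$-exact.
\end{lemma}

\begin{proof}
By \eqref{eq:truncation}, $x_{(0)} = 0$. Suppose inductively that $x$ has no terms with fewer than $m$ points, for some $m \geq 1$. By \eqref{eq:leading}, we get a class
\[
[x_{(m)}] \in H^{2p-2m}_\Pi(P_m) \otimes D_{m-p}.
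\]
This class is zero: for $m<p$, by Lemma \ref{th:circle}(iii); for $m = p$, by Lemma \ref{th:circle}(ii) and the hypothesis; and for $m>p$, by Lemma \ref{th:circle}(i). Choose
\[
y_m \in P_m^{h\Pi,\,2p-2m-1} \otimes D_{m-p}, \qquad dy_m = x_{(m)},
\]
and replace $x$ by $x - d_q y_m$, which has no terms with fewer than $m+1$ points.

We must check that the hypothesis is still valid when we reach $m = p$. For $m<p$, the degree $2p-2m-1$ is positive, while $P_m$ is concentrated in degrees $\leq 0$. Therefore $\bar{y}_m = 0$, and those steps leave $\bar{x}$ unchanged.

Since \eqref{eq:w} is a direct product, $y = \sum_m y_m$ is an element of $W_p^{h\Pi,-1}$. By construction, $d_q y$ is the original $x$.
\end{proof}

\begin{theorem}[{Seidel \cite[Theorem 5.5]{seidel26}}] \label{th:main}
The cocycles $\nablaq^p$ and $r_q$ represent the same class in $H^0(W_p^{h\Pi})$.
\end{theorem}

\begin{proof}
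Set $x = \nablaq^p - r_q$. The forgetful map is multiplicative and kills $t_q$, so $\bar{x} = \bar\alpha_q^p - \bar{r}_q$. In particular,
\[
\bar{x}_{(p)} = \bar\alpha_1^p - \bar{r}_p.
\]
The $1$-point term of \eqref{eq:alphaq} says that $d\alpha_1 = t_0\delta_1$, so $[\bar\alpha_1] = \iota$ by Lemma \ref{th:primitive}. Hence $[\bar{x}_{(p)}] = \iota^p - \iota^p = 0$, and Lemma \ref{th:test} applies.
\end{proof}

\begin{remark}
The relation $\dq^p = 0$ served only to exclude a $0$-point term. Suppose that one uses the full Weyl algebra in \eqref{eq:w}. Then $t_q^p\dq^p$ is a cocycle which is killed by the forgetful map, and has the same $0$-point term as $\nablaq^p$. The argument above, applied to $\nablaq^p - t_q^p\dq^p - r_q$, shows that $[\nablaq^p - t_q^p\dq^p] = [r_q]$.
\end{remark}

\subsection{Application to dg modules}
Let $E$ be a complex with an action of $\Pi$, which is a module over $P$ through equivariant chain maps $P_m \otimes E \rightarrow E[2m]$. Give $F^{h\Pi} = E^{h\Pi}[[q]]$ the differential $d + \delta_q$. Let $P_m^{h\Pi}$ act on it by \eqref{eq:cup}, and $\dq$ by $\partial_q$. This makes $F^{h\Pi}$ into a dg module over $W^{h\Pi}$: we have $\partial_q^p = 0$, and the infinite sums converge because $D_{m-i}$ raises the exponent of $q$ by $m-i$. An element of $W_i^{h\Pi,j}$ acts with degree $j+2i$. In particular, $\nablaq$ induces a degree $2$ endomorphism
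\begin{equation}
\nabla_q: H^*(F^{h\Pi}) \longrightarrow H^{*+2}(F^{h\Pi}), \qquad [v] \longmapsto [t_q\partial_q v + \alpha_q v].
\end{equation}
Coboundaries in $W^{h\Pi}$ act trivially on cohomology. Theorem \ref{th:main} therefore yields the following, which is \cite[Corollary 5.10]{seidel26}.

\begin{corollary} \label{th:module}
The map $\nabla_q^p: H^*(F^{h\Pi}) \rightarrow H^{*+2p}(F^{h\Pi})$ is the action of $[r_q]$.
\end{corollary}

\end{document}
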